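\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbf{R}}
\def\E{\mathbf{E}}
\def\FC{\mathcal{F}}
\def\HC{\mathcal{H}}
\def\LC{\mathcal{L}}
\def\MC{\mathcal{M}}
\def\PC{\mathcal{P}}
\def\RC{\mathcal{R}}
\def\ep{\epsilon}
\def\la{\lambda}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Pf}{\par\noindent{\em Proof. }}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{L\'evy-Khintchine type operators with Lipschitz continuous
coefficients: a short construction of the Markov semigroups via
stochastic inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolokoltsov proved that a L\'evy-Khintchine type operator gives rise
to a linear or nonlinear Markov semigroup if its coefficients are
bounded and Lipschitz in the position and in its law, measures being
compared in the Wasserstein-Kantorovich distance. He also showed that
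the Euler scheme converges with order $1/2$ on the path space. We give
a short proof of the whole theorem. The set of functions that push
Lebesgue measure forward to a given L\'evy measure depends on that
measure Lipschitz continuously in the Hausdorff distance of $L^2$.
Hence the problem is a Lipschitz stochastic inclusion driven by one
fixed noise, and a single Picard iteration yields existence,
uniqueness in law for the inclusion, stability and the rate of
convergence.
\end{abstract}

\paragraph{Key words.} L\'evy-Khintchine operators, nonlinear Markov
semigroups, Wasserstein-Kantorovich distance, stochastic differential
inclusions, Euler scheme.

\paragraph{Running Head:} L\'evy-Khintchine operators and stochastic
inclusions

\section{Introduction and formulation of main results}\label{sec1}

Throughout, $C(\R^d)$ stands for the bounded continuous functions on
$\R^d$, $C_\infty(\R^d)$ for those tending to zero at infinity, and
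$C^2(\R^d)$ for the functions that lie in $C(\R^d)$ together with
their derivatives of the first two orders. We write $\PC_2$ for the
probability measures on $\R^d$ with a finite second moment, and
$\MC_2(\R^n)$ for the possibly infinite Borel measures on
$\R^n\setminus\{0\}$ with a finite second moment. The integral of $f$
against $\mu$ is $(f,\mu)$.

The law of a random variable $\xi$ is $\LC(\xi)$, and
$\|\xi\|_2=(\E|\xi|^2)^{1/2}$. Matrices carry the Hilbert-Schmidt
norm, and $[t]$ is the integer part of $t$. Lebesgue measure on $\R_+$
is denoted by $\la$. For a Borel map $F:\R_+\to\R^n$ we let $\la^F$ be
the image of $\la$ under $F$ {\em with the mass at the origin
discarded}.

Let a non-negative symmetric matrix $G(z,\mu)$, a vector $b(z,\mu)$
and a measure $\nu(z,\mu;\cdot)\in\MC_2(\R^d)$ be given for each
$z\in\R^d$ and $\mu\in\PC_2$. They define the L\'evy generator
\begin{align}
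L[z,\mu]f(x)={}&\frac12(G(z,\mu)\nabla,\nabla)f(x)
 +(b(z,\mu),\nabla f(x))\notag\\
&+\int\bigl(f(x+y)-f(x)-(\nabla f(x),y)\bigr)\,\nu(z,\mu;dy)
\label{frozen}
\end{align}
and the operator with variable coefficients
$L_\mu f(x)=L[x,\mu]f(x)$. Operators of this kind appear in
Courr\`ege's description of Feller generators and, through the equation
\begin{equation}\label{weak}
\frac{d}{dt}(f,\mu_t)=(L_{\mu_t}f,\mu_t),\qquad \mu_0=\mu,
\end{equation}
in mean field limits of particle systems. It\^o's theory provides a
process with generator $L_\mu$ if one can write
$\nu(x,\mu;\cdot)=\la^{F_{x,\mu}}$ with $F_{x,\mu}$ Lipschitz in
$(x,\mu)$ as an element of $L^2$; see \cite{Ap}, \cite{KK}, \cite{Str}
for the linear case. Kolokoltsov \cite{Ko} showed that Lipschitz
continuity of the measures themselves in a transportation distance is
enough. His proof couples pairs of L\'evy processes, propagates a
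one-step estimate, compares the Euler schemes with steps $\tau$ and
$\tau/2$ and sums over the dyadic scales. It then upgrades these
estimates to the path space and passes to the limit in the martingale
problem by Skorohod's representation theorem.

Transportation of L\'evy measures has since been studied in \cite{GMS}
and \cite{KL}, and applied to mean field models in \cite{LT}. The
method of successive subdivision has been given an abstract form, for
flows of marginal laws, in the sewing lemmas of \cite{AB} and
\cite{ABC}.

Our aim is a proof of Kolokoltsov's theorem that is as direct as the
textbook treatment of an It\^o equation with Lipschitz coefficients.
Rather than choose one function $F$ with $\la^F=\nu(x,\mu;\cdot)$, we
keep the set of all of them. This set is Lipschitz in $(x,\mu)$, so
the process and its Euler approximations solve Lipschitz inclusions
driven by the same noise. Near any approximate solution of such an
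inclusion there is an exact one, and this one estimate gives
existence, convergence and stability. We need no subdivision, no
construction of a limit in a space of laws, no limit in the martingale
problem and no measurable choice of couplings. In exchange we use the
$L^2$ stochastic integral and It\^o's formula
(see \cite[Chapter 4]{Ap}), which \cite{Ko} chose to avoid.

The ingredients have a history. Correcting approximate solutions of
Lipschitz inclusions goes back to Filippov \cite{Fi}, with a stochastic
version in \cite{DF}. The iteration in Step 2 below is Nadler's
\cite{Na}, run in Bielecki's exponentially weighted norm.
Reparametrizing a noise so as to keep two solutions close is Tanaka's
device for the Boltzmann equation \cite{Ta}; it is combined with
optimal transport in \cite{FGM} and taken as a hypothesis in
\cite{AB}. Proposition \ref{lift} is the analog for infinite measures
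of a familiar property of Lions' lifting of $\PC_2$ to $L^2$, see
\cite[Chapter 5]{CD}. What is new here, to our knowledge, is the
reduction of the theorem to an inclusion.

Let us recall the distances involved. For $\mu,\eta\in\PC_2$,
\begin{equation}\label{W2}
W_2^2(\mu,\eta)=\inf_\pi\int|y-y'|^2\,\pi(dy\,dy'),
\end{equation}
where $\pi$ runs over the probability measures with marginals $\mu$
and $\eta$. For random variables, $W_2$ refers to their laws. For
$\nu,\nu'\in\MC_2(\R^d)$ the same formula is used, as in \cite{Ko},
with $\pi$ running over the measures in $\MC_2(\R^{2d})$ whose
marginals agree with $\nu$ and $\nu'$ away from the origin. Such
couplings may take mass from the origin or send mass to it. Forbidding
this could only increase $W_2$, and so would make the hypothesis of
the theorem more restrictive. For cadlag processes,
\[
W_{2,T}^2(X,X')=\inf\E\sup_{t\le T}|X(t)-X'(t)|^2,
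\]
the infimum being over all joint realizations of $X$ and $X'$.

The Euler approximation $X^\tau_\mu$ with step $\tau>0$ starts with
the law $\mu$ and satisfies
\begin{equation}\label{euler}
X^\tau_\mu(l\tau+t)=X^\tau_\mu(l\tau)+Y^l_t,
\qquad 0\le t\le\tau,\quad l=0,1,\dots,
\end{equation}
where, given the path up to time $l\tau$, $Y^l$ is a L\'evy process
with generator $L[X^\tau_\mu(l\tau),\LC(X^\tau_\mu(l\tau))]$. By
induction on $l$ this determines the law of $X^\tau_\mu$.

The result to be proved is the main theorem of \cite{Ko} (Theorem 1.2
there), with arbitrary steps $\tau$ in place of the dyadic ones.

\begin{theorem}\label{main}
Suppose there are constants $\kappa,m>0$ such that, for all
$x,z\in\R^d$ and $\mu,\eta\in\PC_2$,
\begin{multline}\label{lip}
|\sqrt{G(x,\mu)}-\sqrt{G(z,\eta)}|+|b(x,\mu)-b(z,\eta)|
+W_2(\nu(x,\mu;\cdot),\nu(z,\eta;\cdot))\\
\le\kappa\bigl(|x-z|+W_2(\mu,\eta)\bigr)
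\end{multline}
and
\begin{equation}\label{bound}
|\sqrt{G(x,\mu)}|^2+|b(x,\mu)|^2+\int|y|^2\nu(x,\mu;dy)\le m^2.
\end{equation}
Then for each $\mu\in\PC_2$ there is a cadlag process $X_\mu$, with
laws $\mu_t=\LC(X_\mu(t))\in\PC_2$ and $\mu_0=\mu$, for which the
following holds. The constants $c(T)$ depend only on $T,\kappa,m$.

(i) For all $\tau\in(0,1]$ and $T>0$,
\[
W_{2,T}^2(X^\tau_\mu,X_\mu)\le c(T)\tau,\qquad
\sup_{t\le T}W_2^2\bigl(X^\tau_\mu([t/\tau]\tau),X_\mu(t)\bigr)
\le c(T)\tau.
\]

(ii) One has $W_2(\mu_t,\mu_s)\le2m\sqrt{|t-s|}$ for $|t-s|\le1$, and
\[
\sup_{t\le T}W_2^2(X_\mu(t),X_\eta(t))\le W_{2,T}^2(X_\mu,X_\eta)
\le c(T)W_2^2(\mu,\eta).
\]

(iii) For every $f\in C^2(\R^d)$ the process
\[
f(X_\mu(t))-f(X_\mu(0))-\int_0^tL_{\mu_s}f(X_\mu(s))\,ds
\]
is a martingale.

(iv) Equation \eqref{weak} holds for every $f\in C^2(\R^d)$ and every
$t\ge0$.

(v) The maps $U_t:\mu\mapsto\mu_t$ are continuous on $(\PC_2,W_2)$,
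$U_0$ is the identity and $U_{t+s}=U_tU_s$. When the coefficients are
independent of $\mu$, the operators $T_tf(x)=\E f(X_{\delta_x}(t))$
form a conservative Feller semigroup that takes Lipschitz functions to
Lipschitz functions.
\end{theorem}

{\bf Remark.} Condition \eqref{lip} does not yield a single Lipschitz
family $F_{x,\mu}$, which is why we work with sets. The familiar
two-valued square root shows this. Identify $\R^2$ with the complex
plane and let $\nu(re^{i\theta};\cdot)=\delta_w+\delta_{-w}$ with
$w=\min(r,1)e^{i\theta/2}$, and $\nu(0;\cdot)=0$. This family is
Lipschitz in $W_2$. Suppose $\la^{F_\theta}=\nu(e^{i\theta};\cdot)$
with $F_\theta$ $2\pi$-periodic and Lipschitz in $L^2$. Then
$s_\theta=e^{-i\theta/2}F_\theta$ is Lipschitz in $L^2$ and takes the
values $0,\pm1$, so that
$\la\{s_\theta\ne s_{\theta'}\}\le c(\theta-\theta')^2$. Summing over
fine partitions of $[0,2\pi]$ gives $s_{2\pi}=s_0$, whereas
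$s_{2\pi}=-s_0\ne0$.

\medskip
Section \ref{sec2} contains the proof of Theorem \ref{main}. The one
fact about L\'evy measures on which it rests is proved in the Appendix.

\section{Proof of Theorem \ref{main}}\label{sec2}

{\bf Step 1} ({\it the equation and its approximations as inclusions}).

Let $H=\R^d\times\R^{d\times d}\times L^2(\R_+;\R^d)$ be the separable
Hilbert space of triples $h=(\beta,\sigma,F)$, with
$|h|^2=|\beta|^2+|\sigma|^2+\int|F(u)|^2du$. Put
\[
K(x,\mu)=\bigl\{(b(x,\mu),\sqrt{G(x,\mu)},F):\
 \la^F=\nu(x,\mu;\cdot)\bigr\}
\]
and $\rho(h;x,\mu)=\dist(h,K(x,\mu))$. By \eqref{bound} the sets
$K(x,\mu)$ lie in the ball of radius $m$. By Proposition \ref{lift}
and \eqref{lip} they are nonempty and closed, and every point of
$K(z,\eta)$ is at distance at most $\kappa(|x-z|+W_2(\mu,\eta))$ from
$K(x,\mu)$. Hence
\begin{equation}\label{rho}
|\rho(h;x,\mu)-\rho(h';z,\eta)|
\le|h-h'|+\kappa\bigl(|x-z|+W_2(\mu,\eta)\bigr).
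\end{equation}

Take any probability space with a filtration $(\FC_t)$ satisfying the
usual conditions, an $(\FC_t)$-Brownian motion $B$ in $\R^d$, and a
compensated $(\FC_t)$-Poisson measure $\tilde N$ on $\R_+\times\R_+$
with intensity $dt\,du$. All processes will be measured in the norm
\[
\|V\|^2=\int_0^\infty e^{-\gamma t}\,\E|V(t)|^2\,dt,
\qquad\gamma=1+512\kappa^2.
\]
Note that $\|1\|\le1$. Let $\HC$ be the Hilbert space of predictable
$H$-valued processes of finite norm, and for
$h=(\beta,\sigma,F)\in\HC$ let
\[
Ih(t)=\int_0^t\beta(s)\,ds+\int_0^t\sigma(s)\,dB(s)
+\int_0^t\!\!\int F(s,u)\,\tilde N(ds\,du).
\]
The Cauchy-Schwarz inequality with the weight $e^{t-s}$ for the first
term, and Doob's inequality with the It\^o isometry for the sum of the
other two, give
\begin{equation}\label{doob}
\E\sup_{s\le t}|Ih(s)|^2\le8\int_0^te^{t-s}\,\E|h(s)|^2\,ds.
\end{equation}
Write $S_\tau V(t)=V([t/\tau]\tau)$ for $\tau>0$, and $S_0V=V$.
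Integrating \eqref{doob} against $e^{-\gamma t}dt$ gives
$\|S_\tau Ih\|^2\le8(\gamma-1)^{-1}\|h\|^2$, that is,
\begin{equation}\label{contr}
2\kappa\|S_\tau Ih\|\le\tfrac14\|h\|,\qquad\tau\ge0.
\end{equation}

Let $\tau\in[0,1]$, let $\xi$ be $\FC_0$-measurable and square
integrable, and let $h\in\HC$. We call $X=\xi+Ih$ a
{\em $\tau$-solution} if
\begin{equation}\label{incl}
h(t)\in K\bigl(S_\tau X(t),\LC(S_\tau X(t))\bigr)
\quad\text{for almost all }(t,\omega).
\end{equation}
As the sets $K$ are closed, this is equivalent to the vanishing of the
{\em defect}
\[
r_{\tau,\xi}(h)=D(h,\xi+S_\tau Ih),\quad\text{where}\quad
D(h,V)=\bigl\|\rho\bigl(h(\cdot);V(\cdot),\LC(V(\cdot))\bigr)\bigr\|.
\]
Here $D(h,V)\le\|h\|+m<\infty$. From \eqref{rho} and
$W_2(V(t),V'(t))\le\|V(t)-V'(t)\|_2$ we get
\begin{equation}\label{D}
|D(h,V)-D(h',V')|\le\|h-h'\|+2\kappa\|V-V'\|.
\end{equation}
Together with \eqref{contr} this shows that $r_{\tau,\xi}$ is
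continuous on $\HC$.

\medskip
{\bf Step 2} ({\it correcting an approximate solution}).

We claim that {\em for all $\tau,\xi$ and $h\in\HC$ there is a
$\tau$-solution $\xi+Ih^*$ with}
\begin{equation}\label{key}
\|h^*-h\|\le3\,r_{\tau,\xi}(h).
\end{equation}

We may assume that $r=r_{\tau,\xi}(h)>0$. Put $\ep=r/5$,
$V=\xi+S_\tau Ih$ and $a(t)=(V(t-),\LC(V(t)))$, with $V(0-)=\xi$. The
process $a$ is predictable, and along each path $V(t-)=V(t)$ for all
but countably many $t$. Fix a dense sequence $(e_n)$ in $H$ and let
$h'(t)$ be the first $e_n$ such that
\[
\rho(e_n;a(t))<\ep,\qquad|e_n-h(t)|<\rho(h(t);a(t))+\ep.
\]
There is one, because these inequalities define an open subset of $H$
that meets $K(a(t))$. Since $\rho$ is continuous, $h'$ is predictable.
By construction $D(h',V)\le\ep$ and
\[
\|h'-h\|\le r+\ep=\tfrac65r,
\]
so that, by \eqref{D} and \eqref{contr},
\[
r_{\tau,\xi}(h')\le D(h',V)+2\kappa\|S_\tau I(h'-h)\|
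\le\tfrac15r+\tfrac14\cdot\tfrac65r=\tfrac12r.
\]
Repeat the construction, stopping if the defect vanishes. The lengths
of the steps add up to at most
$\frac65r(1+\frac12+\frac14+\cdots)<3r$. Thus the iterates converge to
some $h^*\in\HC$ satisfying \eqref{key}, and $r_{\tau,\xi}(h^*)=0$ by
continuity.

\medskip
{\bf Step 3} ({\it martingale problem, convergence and stability}).

Let $X=\xi+Ih$ be a $\tau$-solution and let $f\in C^2(\R^d)$. Put
\[
R(x,y)=f(x+y)-f(x)-(\nabla f(x),y),
\]
so that $|R(x,y)|\le c|y|^2$. In It\^o's formula for $f(X(t))$ the
jumps contribute the drift $\int R(X(s),F(s,u))\,du$, which depends on
$F(s,\cdot)$ only through $\la^{F(s,\cdot)}$. The stochastic integrals
in that formula are square integrable, as $\nabla f$ is bounded and
$|h|\le m$. So by \eqref{incl}
\begin{equation}\label{mart}
f(X(t))-f(\xi)-\int_0^tL[S_\tau X(s),\LC(S_\tau X(s))]f(X(s))\,ds
\end{equation}
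is a martingale.

Suppose $\tau>0$ and take $f(x)=e^{i(p,x)}$. On $[l\tau,(l+1)\tau)$
the integrand in \eqref{mart} equals $\psi(p)f(X(s))$, where $\psi$ is
the characteristic exponent of $L[X(l\tau),\LC(X(l\tau))]$. For each
$p$ the variable $\psi(p)$ is bounded and $\FC_{l\tau}$-measurable. By
the product rule $e^{-t\psi(p)}f(X(t))$ is a martingale on
$[l\tau,(l+1)\tau]$, that is,
\[
\E\bigl(e^{i(p,X(t)-X(s))}\mid\FC_s\bigr)=e^{(t-s)\psi(p)},
\qquad l\tau\le s\le t\le(l+1)\tau.
\]
Thus, given $\FC_{l\tau}$, the increments of $X$ on this interval are
those of the L\'evy process required in \eqref{euler}. Therefore
{\em for $\tau>0$ every $\tau$-solution with $\LC(\xi)=\mu$ has the
law of $X^\tau_\mu$.}

Now let $X=\xi+Ih$ be any $0$-solution with $\LC(\xi)=\mu$; one exists
by Step 2. Since $|h|\le m$,
\begin{equation}\label{incr}
\|X(t)-X(s)\|_2\le m\bigl(|t-s|+\sqrt{|t-s|}\bigr).
\end{equation}
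Regard the same $h$ as an approximate solution for another step
$\tau\in[0,1]$ and another initial value $\xi'$. As $D(h,X)=0$,
inequalities \eqref{D} and \eqref{incr} give
\[
r_{\tau,\xi'}(h)=D(h,S_\tau X+\xi'-\xi)
\le2\kappa\bigl(2m\sqrt\tau+\|\xi'-\xi\|_2\bigr).
\]
Let $X'=\xi'+Ih^*$ be the $\tau$-solution supplied by Step 2. By
\eqref{doob} and \eqref{key},
\begin{align}
\E\sup_{t\le T}|X'(t)-X(t)|^2
&\le2\,\E|\xi'-\xi|^2+16e^{\gamma T}\|h^*-h\|^2\notag\\
&\le c(T)\bigl(\tau+\E|\xi'-\xi|^2\bigr).\label{final}
\end{align}

Choose first $\xi'=\xi$ and $\tau>0$. Then $X'$ has the law of
$X^\tau_\mu$, so by \eqref{final} the finite-dimensional distributions
of $X$ are the limits of those of $X^\tau_\mu$ as $\tau\to0$. Hence
{\em all $0$-solutions with initial law $\mu$, on whatever probability
space, have the same law.} Let $X_\mu$ be any one of them. The first
estimate in (i) is \eqref{final}, and the second follows from
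\eqref{final} and \eqref{incr}.

Choose next $\tau=0$, and let $(\xi,\xi')$ be an arbitrary coupling of
$\mu$ and $\eta$, realized independently of the noise and included in
$\FC_0$. Then $X'$ has the law of $X_\eta$, and \eqref{incr} and
\eqref{final} give (ii). Statement (iii) is \eqref{mart} with $\tau=0$.

\medskip
{\bf Step 4} ({\it the weak equation and the semigroups}).

For $f\in C^2(\R^d)$ the function $L_\mu f(x)$ is bounded and jointly
continuous in $(x,\mu)$. Only the continuity of the integral term
needs checking. If $(x_n,\eta_n)\to(x,\mu)$, Proposition \ref{lift}
gives $F_n\to F$ in $L^2$ with $\la^{F_n}=\nu(x_n,\eta_n;\cdot)$ and
$\la^F=\nu(x,\mu;\cdot)$. Every subsequence of $(F_n)$ has a further
subsequence that converges almost everywhere under a majorant from
$L^2$. Hence $\int R(x_n,F_n(u))\,du\to\int R(x,F(u))\,du$ by
dominated convergence. In view of \eqref{incr}, it follows that
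$(L_{\mu_s}f,\mu_s)=\E L_{\mu_s}f(X_\mu(s))$ is continuous in $s$.
Taking expectations in (iii) and differentiating gives (iv).

The maps $U_t$ are continuous by (ii), and $U_0$ is the identity. The
process $X_\mu(s+\cdot)$ is a $0$-solution with initial law $\mu_s$
for the filtration and the noise shifted by $s$. Uniqueness in law
gives $U_{t+s}=U_tU_s$.

Finally, let the coefficients be independent of $\mu$. By (ii) the map
$x\mapsto U_t\delta_x$ is Lipschitz in $W_2$, so
$T_tf(x)=(f,U_t\delta_x)$ preserves both $C(\R^d)$ and the Lipschitz
functions. Clearly $T_t$ is positive and $T_t1=1$. The transition
kernels of the scheme \eqref{euler} no longer depend on the initial
law, whence
\[
\E f(X^\tau_\mu(t))=\int\E f(X^\tau_{\delta_x}(t))\,\mu(dx),
\qquad f\in C(\R^d).
\]
Letting $\tau\to0$ gives $(f,U_t\mu)=(T_tf,\mu)$, and the choice
$\mu=U_s\delta_x$ yields $T_{t+s}=T_sT_t$. By \eqref{incr}, for all
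$x$ and all $A>0$,
\[
\mathbf{P}\bigl(|X_{\delta_x}(t)-x|>A\bigr)\le m^2(t+\sqrt t)^2/A^2.
\]
Let $f\in C_\infty(\R^d)$. Taking $A$ large shows that
$T_tf\in C_\infty(\R^d)$. Taking $A$ small and using the uniform
continuity of $f$ shows that $T_tf\to f$ uniformly as $t\to0$. This
proves (v) and the theorem.

\appendix

\section{L\'evy measures as images of Lebesgue measure}

For $\nu\in\MC_2(\R^d)$ let
$\RC(\nu)=\{F\in L^2(\R_+;\R^d):\la^F=\nu\}$.

\begin{prop}\label{lift}
The set $\RC(\nu)$ is nonempty and closed in $L^2$. For every
$F\in\RC(\nu)$ and every $\nu'\in\MC_2(\R^d)$,
\[
\dist(F,\RC(\nu'))\le W_2(\nu,\nu').
\]
\end{prop}

\Pf We use the following standard fact.

\smallskip
$(*)$ If $A\subset\R_+$ is a Borel set and $\pi\in\MC_2(\R^n)$ has
total mass at most $\la(A)\le\infty$, then $\pi=\la^\Phi$ for some
Borel map $\Phi$ vanishing outside $A$.

\smallskip
\noindent Indeed, the map $u\mapsto\la(A\cap[0,u])$ reduces this to
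the case $A=[0,\la(A))$. Write $\pi$ as a countable sum of finite
measures and allot to them consecutive intervals whose lengths are
their masses. Each of them is an image of Lebesgue measure on its
interval, since every probability law on $\R^n$ is an image of the
uniform law \cite[Lemma 3.22]{Kal}. Put $\Phi=0$ elsewhere.

By $(*)$ with $A=\R_+$, the set $\RC(\nu)$ is nonempty. If
$F_n\in\RC(\nu)$ and $F_n\to F$ in $L^2$, pass to a subsequence
converging almost everywhere under a majorant from $L^2$. A continuous
$\phi$ with compact support in $\R^d\setminus\{0\}$ satisfies
$|\phi(y)|\le c|y|^2$, so
$\int\phi(F)\,d\la=\lim\int\phi(F_n)\,d\la=(\phi,\nu)$. Hence
$\RC(\nu)$ is closed.

Now let $F\in\RC(\nu)$, let $\pi$ be a coupling of $\nu$ and $\nu'$,
and let $\ep>0$. As simple functions are dense in $L^2(\nu)$, there is
a Borel map $q:\R^d\to\R^d$ with finitely many values such that
\[
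q(0)=0,\qquad\int|q(y)-y|^2\,\nu(dy)\le\ep^2.
\]
For each value $v$ of $q$ let $A_v=\{u:q(F(u))=v\}$, and let $\pi_v$
be the restriction of $\pi$ to $\{(y,y'):q(y)=v\}$. If $v\ne0$, both
$\la(A_v)$ and the mass of $\pi_v$ equal $\nu\{q=v\}$, which is finite
because $q\in L^2(\nu)$. Consequently $\la(A_0)=\infty$. So $(*)$
applies to every pair $A_v,\pi_v$, and the resulting maps add up to a
map $(F_1,F'):\R_+\to\R^{2d}$ with $\la^{(F_1,F')}=\pi$. In particular
$F_1\in\RC(\nu)$ and $F'\in\RC(\nu')$.

Moreover $q(F_1)=v=q(F)$ almost everywhere on $A_v$. For $v\ne0$ this
holds because the two masses are equal and finite, and for $v=0$
because $q(0)=0$. Therefore
\begin{align*}
\|F-F'\|_{L^2}
&\le\|F-q(F)\|_{L^2}+\|q(F_1)-F_1\|_{L^2}+\|F_1-F'\|_{L^2}\\
&\le2\ep+\Bigl(\int|y-y'|^2\,\pi(dy\,dy')\Bigr)^{1/2}.
\end{align*}
Since $\ep$ and $\pi$ were arbitrary, the proposition follows.

\end{document}
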